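\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}

\title[Betti sequences of nearly Gorenstein semigroup rings]
{A short proof of the classification of Betti sequences of four-generated
non-almost-symmetric nearly Gorenstein semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(R\) be the ring, over any field, of a nearly Gorenstein numerical
semigroup that has embedding dimension four and is not almost symmetric.
Answering a question of Moscariello and Strazzanti, Zhang proved that the
possible Betti sequences of \(R\) are exactly
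\[
(1,4,5,2),\quad (1,5,6,2),\quad (1,6,8,3).
\]
We give a short proof. We embed \(R\) and its canonical module in each
other, and count dimensions for the two induced maps on first Koszul
homology. The count settles type two, and one explicit cycle then settles
type three. The argument also reproves that the type of \(R\) is at most
three.
\end{abstract}

\maketitle

\section{Introduction}

Let \(S\) be a numerical semigroup with minimal generators
\(n_1<n_2<n_3<n_4\). Over a field \(\Bbbk\), its semigroup ring has the
graded presentation
\[
R=\Bbbk[z^{n_1},\ldots,z^{n_4}]\cong P/I_S,
\qquad P=\Bbbk[x_1,x_2,x_3,x_4],
\qquad x_r\mapsto z^{n_r}.
\]
Denote by \(\rho\) the minimal number of generators of \(I_S\), and by
\(\tau\) the type of \(S\). These two numbers determine the total Betti
sequence of \(R\) over \(P\), which is \((1,\rho,\rho+\tau-1,\tau)\).

In general \(\rho\) can be arbitrarily large \cite{Bresinsky75}. For almost
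symmetric \(S\), Moscariello proved that \(\tau\le3\) \cite{Moscariello16},
and the defining ideals are described in \cite{Eto17,HW19}. Moscariello and
Strazzanti extended the type bound to the nearly Gorenstein class of
\cite{HHS19}, and proposed the values of \(\rho\) for the members of this
class that are not almost symmetric
\cite[Theorem~2.4 and Question~4.3]{MS21}. Zhang recently confirmed these
values \cite{Zhang26}.

Zhang's proof, the only earlier one we know, starts from a canonical ideal
containing two of the variables and then treats the two types by different
methods. In type two it bounds the generators of a semigroup ideal by a case
analysis. In type three it builds an auxiliary Gorenstein ring using Ogoma's
theorem on fibre products, compares its resolution with that of \(R\),
applies the Buchsbaum--Eisenbud structure theorem, and rules out a complete
intersection by classifying its possible binomial equations.

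We keep Zhang's embedding of the canonical module \(\omega\) in \(R\) and
pair it with an embedding of \(R\) in \(\omega\). The nearly Gorenstein
condition lets us choose this second embedding so that its cokernel, too, is
killed by two variables. The relations of both cokernels are then counted by
an Euler characteristic. The composite of the embeddings is multiplication
by an element of positive degree, so it vanishes on Koszul homology. This
gives
\[
3\tau-3\le\rho\le2\tau+1.
\]
For \(\tau\ge3\), a single cycle improves the upper bound to \(2\tau\),
which forces \(\tau=3\) and \(\rho=6\). We thus obtain the whole of
\cite[Theorem~1]{Zhang26}, together with the type bound that it uses.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that \(S\) has embedding dimension four and is nearly Gorenstein but
not almost symmetric. Then, for any field \(\Bbbk\), either \(\tau=2\) and
\(\rho\in\{4,5\}\), or \(\tau=3\) and \(\rho=6\). The corresponding total
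Betti sequences of \(R\) over \(P\) are
\[
(1,4,5,2),\quad (1,5,6,2),\quad (1,6,8,3),
\]
and all three are attained over every field.
\end{theorem}

Section~\ref{sec:preliminaries} constructs the embeddings and carries out
the dimension count. Sections~\ref{sec:type2} and~\ref{sec:type3} deduce the
two cases, and Appendix~\ref{app:sharpness} checks the examples. Apart from
textbook commutative algebra, we quote only the numerical descriptions of
the canonical module and of the hypotheses on \(S\). No result of
\cite{Zhang26} is assumed. Ideas taken from that paper and from
\cite{HW19,MS21} are credited where they occur.

\section{Preliminaries}\label{sec:preliminaries}

From now on \(S\) satisfies the hypotheses of Theorem~\ref{thm:main}, and
\(\mathfrak m=(x_1,\ldots,x_4)R\). Let \(F\) be the largest integer outside
\(S\), and let
\[
\PF(S)=\{p\in\mathbb Z\setminus S:\ p+n_r\in S\text{ for }r=1,\ldots,4\}.
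\]
This set contains \(F\) and has \(\tau\) elements. Its definition and the
minimality of the generators give
\begin{equation}\label{eq:differences}
p-p'\notin S\quad\text{for }p\ne p'\text{ in }\PF(S),
\qquad
n_r-n_s\notin S\quad\text{for }r\ne s.
\end{equation}

By \cite[Proposition~1.1]{MS21}, being nearly Gorenstein is equivalent to
having an \emph{NG-vector}, that is, a tuple
\((f_1,\ldots,f_4)\in\PF(S)^4\) with \(n_r+f_r-p\in S\) for all \(r\) and
all \(p\in\PF(S)\). By the same proposition, almost symmetry is equivalent
to \((F,F,F,F)\) being such a tuple. In particular \(\tau\ge2\). Fix an
NG-vector and put \(c_r=n_r+f_r\). Since \(c_r\in S\), it differs from every
element of \(\PF(S)\), and so
\begin{equation}\label{eq:NG}
c_r-p\in S\setminus\{0\}
\qquad\text{for all }r\text{ and all }p\in\PF(S).
\end{equation}

The canonical module of \(R\) is
\(\omega=\sum_{p\in\PF(S)}Rz^{-p}\subseteq\Bbbk[z,z^{-1}]\); see
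\cite[\S1]{HW19}. These \(\tau\) generators are minimal by
\eqref{eq:differences}. An integer \(b\) lies outside \(S\) exactly when
\(p-b\in S\) for some \(p\in\PF(S)\). Hence
\begin{equation}\label{eq:omega}
z^a\in\omega\quad\Longleftrightarrow\quad -a\notin S.
\end{equation}

The first lemma selects the two embeddings. The coincidence among the
\(c_r\) is contained in \cite[Proposition~1.3]{MS21}, and the one among the
\(f_r\) is proved in \cite[\S2]{MS21}. We write the argument for the former
in a symmetric way, so that it proves both.

\begin{lemma}[Two coincidences]\label{lem:coincidences}
Two of \(c_1,\ldots,c_4\) are equal, and two of \(f_1,\ldots,f_4\) are
equal.
\end{lemma}

\begin{proof}
We first note that neither tuple is constant. By \eqref{eq:NG} we have
\(c_1-F\ge n_1\), so \(f_1=F\). As \(S\) is not almost symmetric, some
\(f_r\) differs from \(f_1\). Next, \(c_1=F+n_1\) is a nonzero element of
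\(S\), so \(c_1-n_r\in S\) for some \(r\). Since \(c_r-n_r=f_r\notin S\),
this gives \(c_r\ne c_1\).

Now put either \((a_r,b_r)=(-f_r,c_r)\) for all \(r\), or
\((a_r,b_r)=(c_r,-f_r)\) for all \(r\). In both cases
\[
a_r+b_r=n_r,\qquad a_r+b_s\in S\setminus\{0\}\qquad\text{for all }r,s,
\]
and it suffices to show that two of the \(b_r\) agree. Let \(i\) be the
least index with \(a_i\ne a_1\). From \(a_i+b_1\ge n_1=a_1+b_1\) we get
\(a_i>a_1\). Thus \(a_1+b_i\) is a nonzero element of \(S\) smaller than
\(n_i\), and we can write \(a_1+b_i=n_l+u\) with \(l<i\) and \(u\in S\).
Since \(a_l=a_1\), this reads \(b_i=b_l+u\). Then \(n_i=(a_i+b_l)+u\), and
the minimality of the generator \(n_i\) forces \(u=0\). Hence \(b_i=b_l\).
\end{proof}

For a finitely generated graded \(P\)-module \(V\), let \(K_\bullet(V)\) be
its Koszul complex on \(x_1,\ldots,x_4\). We write \(e_1,\ldots,e_4\) for the
exterior generators, so that
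\[
\partial(ve_r)=x_rv,\qquad
\partial(v\,e_r\wedge e_s)=x_rv\,e_s-x_sv\,e_r
\qquad(v\in V).
\]
Its homology is \(H_q(V)=\Tor_q^P(V,\Bbbk)\), of dimension \(\beta_q(V)\),
and is annihilated by every variable. All dimensions below are over
\(\Bbbk\).

The next lemma applies to the cokernels of both embeddings. Its symmetry
hypothesis is the monomial form of the familiar self-duality of such
cokernels.

\begin{lemma}[Symmetric monomial quotients]\label{lem:count}
Let \(W'\subseteq W\) be \(R\)-submodules of \(\Bbbk[z,z^{-1}]\) spanned by
monomials, and put
\[
V=W/W',\qquad X=\{a\in\mathbb Z: z^a\in W\setminus W'\}.
\]
Suppose that \(X\) is finite, that \(X=d-X\) for some integer \(d\), and
that two of the four variables annihilate \(V\). Then
\(\beta_1(V)=4\beta_0(V)\).
\end{lemma}

\begin{proof}
Let \(h_0,h_1,h_2\) be the dimensions of the homology of the Koszul complex
\[
0\longrightarrow V\longrightarrow V^2\longrightarrow V\longrightarrow0
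\]
on the other two variables. Then \(h_0=\dim V/\mathfrak mV=\beta_0(V)\) and
\(h_2=\dim(0:_V\mathfrak m)\). The nonzero graded pieces of \(V\) are
one-dimensional, and \(x_r\colon V_a\to V_{a+n_r}\) is nonzero exactly when
\(a\) and \(a+n_r\) both lie in \(X\). Therefore
\begin{align*}
h_0&=\#\{a\in X: a-n_r\notin X\text{ for all }r\},\\
h_2&=\#\{a\in X: a+n_r\notin X\text{ for all }r\}.
\end{align*}
The reflection \(a\mapsto d-a\) exchanges these sets, so \(h_2=h_0\). The
complex has Euler characteristic zero, so \(h_1=2h_0\). Finally,
\(K_\bullet(V)\) is the tensor product of this complex with an exterior
algebra on two generators having zero differential. Hence
\(\beta_1(V)=h_1+2h_0=4h_0\).
\end{proof}

We also need the standard relations among the Betti numbers of \(R\) and
\(\omega\).

\begin{proposition}\label{prop:betti}
The Betti sequence of \(R\) is \((1,\rho,\rho+\tau-1,\tau)\), and
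\(\beta_1(\omega)=\rho+\tau-1\).
\end{proposition}

\begin{proof}
The ring \(R\) is Cohen--Macaulay of codimension three. Its minimal free
resolution over \(P\) therefore has length three, and the dual complex is a
minimal free resolution of a shift of \(\omega\)
\cite[Theorem~19.9 and Corollary~21.16]{Eis95}. Thus
\(\beta_3(R)=\beta_0(\omega)=\tau\) and \(\beta_2(R)=\beta_1(\omega)\). As
\(R\) has rank zero over \(P\), we have \(1-\rho+\beta_2(R)-\tau=0\).
\end{proof}

Using Lemma~\ref{lem:coincidences}, fix indices \(l\ne i\) with \(c_l=c_i\),
and call this common value \(c\). Fix also a value \(f\) that occurs at
least twice among the \(f_r\). We have \(z^c\omega\subseteq\mathfrak m\) by
\eqref{eq:NG}, and \(z^{-f}\in\omega\). Define \(A\) and \(N\) by the exact
sequences
\begin{equation}\label{eq:sequences}
0\to\omega\xrightarrow{\ z^c\ }R\to A\to0,
\qquad
0\to R\xrightarrow{\ z^{-f}\ }\omega\to N\to0.
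\end{equation}
Multiplication by \(z^c\) and by \(z^{-f}\) induces, respectively, maps
\[
H_1(\omega)\xrightarrow{\ \gamma\ }H_1(R)
\xrightarrow{\ \alpha\ }H_1(\omega).
\]

The quotient \(A\) is the starting point of \cite{Zhang26}. Sequences of the
second kind underlie the definition of almost Gorenstein rings
\cite{GTT15}. Herzog and Watanabe use the one with \(f=F\) for almost
symmetric semigroups, where \(\mathfrak mN=0\), and prove
\(\rho\ge3(\tau-1)\) in that setting \cite{HW19}. For \(\tau=2\) and
\(f=F\), the module \(N\) is also isomorphic to the quotient studied in
\cite[Lemma~3.2]{Zhang26}. Here it matters that \(f\) is a repeated
coordinate, whether or not it equals \(F\).

\begin{proposition}[The dimension count]\label{prop:count}
We have \(\im\gamma\subseteq\ker\alpha\subseteq H_1(R)\), and
\[
\dim\im\gamma=\rho+\tau-4,\qquad
\dim\ker\alpha=3\tau-3,\qquad
\dim H_1(R)=\rho.
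\]
\end{proposition}

\begin{proof}
The composite \(\alpha\gamma\) is multiplication by \(z^{c-f}\), which lies
in \(\mathfrak m\) by \eqref{eq:NG}. Hence \(\alpha\gamma=0\).

By \eqref{eq:omega}, the exponent sets of \(A=R/z^c\omega\) and
\(N=\omega/z^{-f}R\) are
\[
X_A=\{a: a\in S,\ c-a\in S\},\qquad
X_N=\{a: -a\notin S,\ a+f\notin S\}.
\]
Both are finite, and they satisfy \(X_A=c-X_A\) and \(X_N=-f-X_N\). If
\(c_r=c\), then \(x_r=z^cz^{-f_r}\in z^c\omega\), so \(x_rA=0\). If
\(f_r=f\), then \(x_r\omega=z^{-f}z^{c_r}\omega\subseteq z^{-f}R\) by
\eqref{eq:NG}, so \(x_rN=0\). Thus Lemma~\ref{lem:count} applies to both
modules. The module \(A\) is cyclic and nonzero. The module \(N\) has
\(\tau-1\) minimal generators, because \(z^{-f}\) is one of the minimal
generators of \(\omega\). Therefore
\[
\beta_1(A)=4,\qquad \beta_1(N)=4(\tau-1).
\]

On \(H_0\), the first embedding in \eqref{eq:sequences} induces zero, since
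\(z^c\omega\subseteq\mathfrak m\). The second induces an injection, since
\(z^{-f}\notin\mathfrak m\omega\). The long exact sequences therefore give
\begin{gather*}
0\longrightarrow\im\gamma\longrightarrow H_1(R)\longrightarrow H_1(A)
\longrightarrow H_0(\omega)\longrightarrow0,\\
0\longrightarrow\ker\alpha\longrightarrow H_1(R)\longrightarrow H_1(\omega)
\longrightarrow H_1(N)\longrightarrow0.
\end{gather*}
With Proposition~\ref{prop:betti}, we obtain
\(\dim\im\gamma=\rho-4+\tau\) and
\[
\dim\ker\alpha=\rho-(\rho+\tau-1)+4(\tau-1)=3\tau-3.\qedhere
\]
\end{proof}

\section{The type-two case}\label{sec:type2}

In type two the dimension count already gives the required upper bound.

\begin{proposition}\label{prop:type2}
For \(\tau=2\) we have \(4\le\rho\le5\).
\end{proposition}

\begin{proof}
Proposition~\ref{prop:count} gives \(\rho-2\le3\le\rho\). If \(\rho\) were
\(3\), the height-three ideal \(I_S\) would be generated by a regular
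sequence. Its Koszul resolution would then give \(\tau=\beta_3(R)=1\), a
contradiction.
\end{proof}

\section{The type-three case}\label{sec:type3}

In this section we assume only that \(\tau\ge3\). A third pseudo-Frobenius
number supplies a cycle that separates the two subspaces in
Proposition~\ref{prop:count}. The indices are chosen as in the proof of
\cite[Theorem~2.4]{MS21}. The cycle is the Koszul form of the binomial
\(\varphi\) in \cite[Lemma~4.2]{Zhang26}; compare also the RF-relations of
\cite[\S3]{HW19}.

\begin{lemma}[A separating cycle]\label{lem:cycle}
If \(\tau\ge3\), then \(\im\gamma\ne\ker\alpha\).
\end{lemma}

\begin{proof}
Choose \(g\in\PF(S)\setminus\{f_l,f_i\}\). By \eqref{eq:NG}, \(c-g\) is a
nonzero element of \(S\), so there is an index \(j\) with
\begin{equation}\label{eq:j}
c-g-n_j\in S.
\end{equation}
For \(r\in\{l,i\}\) we have \(c-g-n_r=f_r-g\notin S\) by
\eqref{eq:differences}. Hence \(j\notin\{l,i\}\). Let \(k\) be the fourth
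index. Since \(g\in\PF(S)\), the element
\[
\xi=z^{g+n_j}e_k-z^{g+n_k}e_j
\]
lies in \(K_1(R)\), and it is clearly a cycle.

\emph{The class of \(\xi\) lies in \(\ker\alpha\).}
We must show that \(z^{-f}\xi\) is a boundary in \(K_\bullet(\omega)\).
Direct calculation gives
\[
z^{-f}\xi=
\begin{cases}
\partial\bigl(z^{g-f}\,e_j\wedge e_k\bigr)&\text{if }g\ne f,\\[2pt]
\partial\bigl(z^{n_j-n_l}\,e_l\wedge e_k-z^{n_k-n_l}\,e_l\wedge e_j\bigr)
&\text{if }g=f.
\end{cases}
\]
In both cases the coefficients on the right belong to \(\omega\), by
\eqref{eq:differences} and \eqref{eq:omega}.

\emph{The class of \(\xi\) does not lie in \(\im\gamma\).}
Suppose that \(\xi=z^c\eta+\partial\zeta\), with \(\eta\in K_1(\omega)\) and
\(\zeta\in K_2(R)\). Comparing coefficients of \(e_k\), and using
\(x_l,x_i\in z^c\omega\), we find
\[
z^{g+n_j}\in z^c\omega+(x_l,x_i,x_j)R=z^c\omega+x_jR.
\]
Both summands on the right are spanned by monomials, so one of them contains
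\(z^{g+n_j}\). The first does not, by \eqref{eq:omega} and \eqref{eq:j}.
The second does not, because \(g\notin S\). This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:type3}
If \(\tau\ge3\), then \(\tau=3\) and \(\rho=6\).
\end{proposition}

\begin{proof}
Proposition~\ref{prop:count} and Lemma~\ref{lem:cycle} give
\(\rho+\tau-4<3\tau-3\le\rho\), that is,
\[
3\tau-3\le\rho\le2\tau.
\]
Hence \(\tau\le3\), and for \(\tau=3\) both bounds equal \(6\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(\tau\ge2\), Propositions~\ref{prop:type2} and~\ref{prop:type3} leave
only the pairs \((\tau,\rho)=(2,4),(2,5),(3,6)\).
Proposition~\ref{prop:betti} turns them into the stated Betti sequences, and
Proposition~\ref{prop:examples} below realizes each pair.
\end{proof}

\appendix
\section{Sharpness examples}\label{app:sharpness}

We use the three semigroups of \cite[Appendix~A]{Zhang26}. The bounds proved
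above shorten their verification.

\begin{proposition}[Sharpness]\label{prop:examples}
The semigroups
\[
S_4=\langle6,7,8,9\rangle,\qquad
S_5=\langle6,11,13,14\rangle,\qquad
S_6=\langle5,6,9,13\rangle
\]
satisfy the hypotheses of Theorem~\ref{thm:main}. Over every field, their
pairs \((\tau,\rho)\) are \((2,4)\), \((2,5)\) and \((3,6)\), respectively.
\end{proposition}

\begin{proof}
The minimality of the generators and the last three columns of the following
table are checked directly from the gaps.
\[
\begin{array}{c|c|c|c|c}
 &\text{gaps}&\PF&\text{NG-vector}&\text{a gap }n_r+F-p\\ \hline
S_4&1\text{--}5,\,10,\,11&10,11&(11,10,10,10)&9+11-10\\
S_5&1\text{--}5,\,7\text{--}10,\,15,\,16,\,21&16,21&(21,16,21,21)&11+21-16\\
S_6&1\text{--}4,\,7,\,8&4,7,8&(8,7,4,4)&6+8-7
\end{array}
\]
Thus the three semigroups are nearly Gorenstein of types \(2,2,3\), and the
last column shows that none is almost symmetric.
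Proposition~\ref{prop:type3} gives \(\rho=6\) for \(S_6\). By
Proposition~\ref{prop:type2}, it remains to prove \(\rho\le4\) for \(S_4\)
and \(\rho\ge5\) for \(S_5\).

The ideal \(I_{S_4}\) contains
\[
J=(x_2^2-x_1x_3,\ x_2x_3-x_1x_4,\ x_3^2-x_2x_4,\ x_4^2-x_1^3).
\]
The ring \(P/(J+(x_1))\) is spanned by \(1,x_2,x_3,x_4,x_2x_4,x_3x_4\), and
it surjects onto \(R/x_1R\), which has dimension \(n_1=6\). Hence
\(J+(x_1)=I_{S_4}+(x_1)\). As \(x_1\) is a nonzerodivisor on \(R\), it
follows that \(I_{S_4}=J+x_1I_{S_4}\). Graded Nakayama gives \(I_{S_4}=J\).

The ideal \(I_{S_5}\) lies in \((x_1,\ldots,x_4)^2\) and contains
\[
x_2x_3-x_1^4,\quad x_2x_4-x_1^2x_3,\quad
x_3^2-x_1^2x_4,\quad x_4^2-x_1x_2^2.
\]
The quadratic parts of these binomials are linearly independent, so the
binomials belong to a minimal generating set. They all lie in
\((x_1,x_3,x_4)\), whereas \(x_2^3-x_1x_3x_4\in I_{S_5}\) does not. A fifth
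generator is therefore needed.
\end{proof}

\end{document}
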